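\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\def\R{\mathbb R}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\p{\partial}
\def\inv{^{-1}}
\let\on=\operatorname
\let\mc=\mathcal
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Smooth minimizing geodesics]{Smooth minimizing geodesics on
diffeomorphism groups and spaces of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizing geodesics for Sobolev metrics of high order are known to exist in Sobolev completions, but it has been open whether a minimizer between smooth objects is smooth. We prove that it is, with no assumption on conjugate points. This holds for right-invariant metrics of order $s>d/2+1$ on diffeomorphism groups, for the outer metrics they induce on parametrized and unparametrized submanifolds, and for Sobolev metrics on closed curves. We also prove the Palais--Smale condition for the energy on the diffeomorphism group of a closed manifold, and deduce that there is a smooth periodic geodesic whenever the identity component is not contractible.
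\end{abstract}

\maketitle

\section{Introduction}

In shape analysis two objects are compared by computing a shortest path between them. The objects may be diffeomorphisms, embedded surfaces or closed curves, and the length of a path is measured by a Riemannian metric of Sobolev type \cite{Beg,MM}. Since the Hopf--Rinow theorem fails in infinite dimensions, the existence of such a path has to be proved for each space separately.

Let $N$ be $\R^d$ or a closed connected manifold of dimension $d$, and let $\mc D^s(N)$, $s>d/2+1$, be its group of $H^s$-diffeomorphisms. We write $\on{Diff}(N)=\bigcap_s\mc D^s(N)$. For a closed manifold $M$, the space of smooth embeddings is $\on{Emb}(M,\R^d)$ and the space of unparametrized submanifolds is $B_e(M,\R^d)=\on{Emb}(M,\R^d)/\on{Diff}(M)$.

Bruveris and Vialard \cite{BV} proved that, for a right-invariant metric of order $s$, any two points in a component of $\mc D^s(N)$ are joined by a minimizing geodesic. Bruveris \cite{B15} proved the analogue for closed curves. These minimizers come from the direct method and have only the regularity that the metric controls. Whether smooth endpoints give a smooth minimizer was left open. Without this one has no existence theorem on the original spaces of smooth objects.

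For the initial value problem, preservation of regularity goes back to Ebin and Marsden \cite{EM}. For the boundary value problem there are partial answers. Constantin and Kolev \cite{CK} treated nearby endpoints in $\on{Diff}(S^1)$. Bruveris \cite{B17} treated endpoints that are not conjugate along the geodesic, a condition that a minimizer need not satisfy. Heslin \cite{Hes} obtained regularity theorems for several Euler--Arnold equations, for geodesics that are assumed to have more derivatives than the metric controls. Outer metrics on submanifolds present a further difficulty. As observed in \cite{B}, the optimal deformation of the ambient space is in general \emph{not} smooth, even along a smooth path of submanifolds.

A related question concerns geodesics that are not minimizers. Minimax methods for finding them need the Palais--Smale condition, whose classical proof uses local compactness of the underlying manifold. One of the existence theorems for periodic geodesics of Bauer and Maier \cite[Theorem~3.9]{BM} has a hypothesis of this type, and they record that its validity for right-invariant metrics on $\mc D^s(N)$ is unknown.

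\subsection*{Contributions}
We answer both questions. Right-invariant Sobolev metrics are understood in the sense of Definition~\ref{def:metric}, which includes the standard metrics of every real order $s>d/2+1$.

\begin{theorem*}
In each of the following spaces, any two points of a connected component are joined by a minimizing geodesic that is $C^\infty$ in time and space:
\begin{enumerate}
\item $\on{Diff}(N)$ with a right-invariant Sobolev metric of order $s>d/2+1$;
\item $\on{Emb}(M,\R^d)$ and $B_e(M,\R^d)$ with the outer metric induced by such a metric;
\item $\on{Imm}(S^1,\R^d)$ and $\on{Imm}(S^1,\R^d)/\on{Diff}(S^1)$ with a Sobolev metric with constant coefficients of order $n\geq2$.
\end{enumerate}
In the two quotient spaces the optimal reparametrization is a smooth diffeomorphism.
\end{theorem*}

In case (1) we prove more: every geodesic in $\mc D^s(N)$ with endpoints in $\mc D^{s+k}(N)$, $k\in\mathbb N$, lies in $\mc D^{s+k}(N)$.

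\begin{theorem*}
Let $N$ be closed and $s>d/2+1$. The energy of a right-invariant Sobolev metric of order $s$ satisfies the Palais--Smale condition on paths in $\mc D^s(N)$ with fixed endpoints. If the identity component of $\on{Diff}(N)$ is not contractible, it contains a nonconstant smooth periodic geodesic.
\end{theorem*}

Our treatment of submanifolds rests on the idea of \cite{B}, which is to transfer a question about an outer metric to $\mc D^s(\R^d)$ by means of trace and extension operators. We transfer the boundary value problem. The extension operator shows that the lifted end condition is a regular constraint, bounds its curvature, and turns reparametrizations of $M$ into symmetries of the lifted problem. The lifted minimizer is smooth in the directions of these symmetries, and therefore its trace is smooth.

Obtaining derivatives from symmetries and the implicit function theorem is the parameter trick of Angenent \cite{Ang}; compare \cite{EM,B17}. That the second variation is positive up to lower order terms is familiar from the Fredholm theory of Misio{\l}ek and Preston \cite{MP}. What we need is such an estimate at paths of merely finite energy, together with a penalization that makes conjugate points irrelevant. We make no claims for orders $s\leq d/2+1$. For recent work on the $L^2$-metric of hydrodynamics see \cite{DHM}.

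\subsection*{Structure}
Section~\ref{sec:sobolev} fixes the setting and recalls the estimates we use. Section~\ref{sec:abstract} contains an abstract regularity lemma, which is applied to diffeomorphism groups in Section~\ref{sec:diff}. The Palais--Smale condition is proved in Section~\ref{sec:ps}. Sections~\ref{sec:outer} and~\ref{sec:inner} treat outer and inner metrics.

\section{Sobolev spaces and spaces of paths}\label{sec:sobolev}

Throughout, $I=[0,1]$, $s>d/2+1$, and $\|\cdot\|_r$ is the $H^r$-norm. We fix $\sigma$ with $d/2+1<\sigma<s$. Thus $H^\sigma\subset C^1$ and $H^{s-1}\subset L^\infty$.

A closed manifold $N$ is embedded isometrically in some $\R^\nu$, so that diffeomorphisms and vector fields are $\R^\nu$-valued functions. Let $\pi:\R^\nu\to\R^\nu$ be a smooth map that agrees near $N$ with the nearest point projection. For $y\in N$ the map $\Pi_y=D\pi(y)$ is the orthogonal projection onto $T_yN$, and $\nabla_\eta u=\Pi\,Du.\eta$. If $N=\R^d$, then $\pi$ and $\Pi$ are the identity, we use $\ph-\on{Id}$ as the coordinate of a diffeomorphism $\ph$, and smooth means $H^\infty$. The space of $H^s$-vector fields is $\mathfrak X^s$.

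\subsection{Products}
On $\R^d$ or a closed manifold, and for $r$ larger than half the dimension, one has
\begin{equation}\label{eq:product}
\|fg\|_r\leq C\big(\|f\|_r\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_r\big)\,.
\end{equation}
On a closed manifold, composition from the left with a smooth function is a smooth map of $H^r$ that is bounded on bounded sets; see \cite[Chapter~3]{Tay}. If $R$ is a field of bilinear maps of class $H^r$, then \eqref{eq:product} gives
\begin{equation}\label{eq:bilinear}
\|R(f,g)\|_r\leq C\|R\|_r\big(\|f\|_r\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_r\big)\,.
\end{equation}

The group $\mc D^s(N)$ is a Hilbert manifold and a topological group, and $(f,\ph)\mapsto f\circ\ph$ is continuous from $H^s\times\mc D^s(N)$ to $H^s$ \cite{IKT}. Parts (1) and (2) of the next lemma are taken from \cite{BV}; for (2) see also \cite{You}.

\begin{lemma}\label{lem:flow}
Every $u\in L^1(I,\mathfrak X^s)$ has a flow $\on{Fl}(u)\in C(I,\mc D^s(N))$, and the following hold.
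\begin{enumerate}
\item The map $u\mapsto\on{Fl}(u)$ is continuous.
\item If $u_k\to u$ weakly in $L^2(I,\mathfrak X^s)$, the flows converge uniformly on compact subsets of $I\times N$.
\item For $u$ in a bounded set, the operators $f\mapsto f\circ\on{Fl}_t(u)^{\pm1}$ are uniformly bounded on $H^s$.
\end{enumerate}
\end{lemma}

Part (3) follows from (1). Indeed, the composition operators are uniformly bounded on a neighborhood of $\on{Id}$, and by subdividing $I$ we write $\on{Fl}_t(u)^{\pm1}$ as a product of a bounded number of elements of that neighborhood.

\begin{definition}\label{def:metric}
Let $B$ be an invertible elliptic pseudo-differential operator on vector fields with symbol in $S^s_{1,0}$. If $N=\R^d$, we require it to be a Fourier multiplier. Put $A=B^*B$ and $\langle u,v\rangle_A=\langle Bu,Bv\rangle_{L^2}$. We call
\[
G^{\mc D}_\ph(h,h)=\|h\circ\ph\inv\|_A^2
\]
a \emph{right-invariant Sobolev metric of order $s$} if it is a smooth metric on $\mc D^s(N)$.
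\end{definition}

Smoothness is known for $B=(1+\Delta)^{s/2}$, where $\Delta\geq0$ is the Laplacian, and for large classes of other operators \cite{BEK,BBCEK}. The norms $\|\cdot\|_A$ and $\|\cdot\|_s$ are equivalent. Thus $G^{\mc D}$ is a strong metric, and its geodesic equation is a smooth ODE.

\begin{lemma}\label{lem:commutator}
The expression $b(\eta,u)=\langle u,\nabla_\eta u\rangle_A$ extends continuously from smooth fields to $\mathfrak X^s\times\mathfrak X^s$, and
\[
|b(\eta,u)|\leq C\|u\|_s\big(\|\eta\|_\sigma\|u\|_s+\|\eta\|_s\|u\|_\sigma\big)\,.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
b(\eta,u)=-\tfrac12\int_N\on{div}\eta\,|Bu|^2+\langle Bu,[B,\nabla_\eta]u\rangle_{L^2}\,.
\]
Write $\eta=\sum_j\eta^jZ_j$, where $\eta^j$ are the components of $\eta$ in $\R^\nu$ and $Z_j=\Pi e_j$. Then
\[
[B,\nabla_\eta]=\sum_j\big([B,\eta^j]\nabla_{Z_j}+\eta^j[B,\nabla_{Z_j}]\big)\,.
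\]
The operator $[B,\nabla_{Z_j}]$ has order $s$, because $\nabla_{Z_j}$ has scalar principal symbol. The other terms are bounded by the Kato--Ponce inequality \cite[\S3.6]{Tay},
\[
\|[B,f]g\|_{L^2}\leq C\big(\|f\|_{C^1}\|g\|_{s-1}+\|f\|_s\|g\|_{L^\infty}\big)\,.
\]
This proves the estimate. The extension exists since $b$ is linear in $\eta$ and quadratic in $u$.
\end{proof}

\subsection{The energy}
We use the Hilbert spaces
\[
X=H^1(I,H^s(N,\R^\nu))\,,\qquad Y=H^1(I,H^{s-1}(N,\R^\nu))\,.
\]
The space of paths $\mc P=H^1(I,\mc D^s(N))$ is a submanifold of $X$, with $T_\ph\mc P=\{h\in X:\Pi_\ph h=h\}$. The map $f\mapsto\pi\circ f$ is a smooth retraction of a neighborhood onto $\mc P$, and smooth paths are dense in $\mc P$. The energy
\[
E(\ph)=\frac12\int_0^1\|u\|_A^2\ud t\,,\qquad u=\dot\ph\circ\ph\inv\,,
\]
is a smooth function on $\mc P$. Its critical points with fixed endpoints are the geodesics.

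Let $\ph\in\mc P$ and $h\in T_\ph\mc P$ be smooth. Set $\ph_\tau=\pi\circ(\ph+\tau h)$, define $u_\tau$ by $u_\tau\circ\ph_\tau=\dot\ph_\tau$, and denote $\tau$-derivatives at $\tau=0$ by $\delta$. Then
\begin{equation}\label{eq:deltau}
\delta u\circ\ph=\dot h-(Du\circ\ph)h\,.
\end{equation}
Consequently
\begin{equation}\label{eq:first}
dE(\ph).h=\int_0^1\big\langle u,\Pi(\dot h\circ\ph\inv)\big\rangle_A-b(h\circ\ph\inv,u)\ud t\,.
\end{equation}
By Lemma~\ref{lem:commutator} both sides are continuous on $T\mc P$, so \eqref{eq:first} holds for all $(\ph,h)\in T\mc P$.

\section{Regularity of critical points}\label{sec:abstract}

In the following lemma $X\subset Y$ is any continuous inclusion of Hilbert spaces. Let $\mc Q\subset X$ be a submanifold, $E$ a smooth function on $\mc Q$ and $\beta:\mc Q\to W$ a smooth submersion to a Hilbert manifold. In the applications $\beta$ records the boundary data. We call $q\in\mc Q$ \emph{$\beta$-critical} if it is a critical point of the restriction of $E$ to the fibre of $\beta$ through $q$.

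\begin{lemma}\label{lem:bootstrap}
Let $\ep\mapsto q_\ep$ be a continuous curve of $\beta$-critical points and let $k\in\mathbb N\cup\{\infty\}$. Assume the following.
\begin{enumerate}
\item The Hessian at $q_0$ of the restriction of $E$ to the fibre satisfies
\[
\on{Hess}(h,h)\geq\alpha\|h\|_X^2-\lambda\|h\|_Y^2
\]
for some $\alpha,\lambda>0$.
\item The curve $\beta(q_\ep)$ is $C^k$.
\item For each $j\geq0$, if $q_\ep$ is a $C^j$-curve in $X$ on some interval, then it is a $C^{j+1}$-curve in $Y$ on that interval.
\end{enumerate}
Then $q_\ep$ is a $C^k$-curve in $X$ near $\ep=0$.
\end{lemma}

\begin{proof}
Parametrize $\mc Q$ near $q_0$ by $(w,\xi)\mapsto r(w,\xi)$, where $\beta(r(w,\xi))=w$ and $\xi$ varies in a Hilbert space. For $y\in Y$ define
\[
F(w,y,\xi)=E(r(w,\xi))+\tfrac\lambda2\|r(w,\xi)-y\|_Y^2\,.
\]
Write $q_\ep=r(w_\ep,\xi_\ep)$. The second term vanishes to second order where $r=y$, and therefore $\p_\xi F(w_\ep,q_\ep,\xi_\ep)=0$. At $\ep=0$ the form $\p_\xi^2F$ is $\on{Hess}+\lambda\|\cdot\|_Y^2$, which is coercive by (1).

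By the implicit function theorem, the nearby zeros of $\p_\xi F$ form the graph of a smooth function of $(w,y)$. Hence there is a smooth map $\Psi$ from a neighborhood of $(w_0,q_0)$ in $W\times Y$ to $X$ with
\[
q_\ep=\Psi(\beta(q_\ep),q_\ep)
\]
on an interval around $0$. If $q_\ep$ is $C^j$ in $X$ on this interval and $j<k$, then the right-hand side is $C^{j+1}$ by (2) and (3). The claim follows by induction.
\end{proof}

\subsection{Curves given by reparametrization}\label{ss:reparam}
We will apply the lemma to $q_\ep(t)=q(t)\circ\rho_\ep$, where $\rho_\ep$ is the flow of a smooth vector field $Z$ that is compactly supported or, on $\R^d$, constant. This curve is continuous in $X$. It is differentiable in $Y$, with
\[
\p_\ep q_\ep=Zq_\ep:=Dq_\ep.Z\,.
\]
Both statements are clear for smooth $q$ and follow in general by density. The map $Z:X\to Y$ is continuous and linear, or affine in the coordinate $\ph-\on{Id}$. Thus hypothesis (3) always holds.

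Suppose in addition that the $q_\ep$ are geodesics of a smooth strong metric. Then the conclusion of the lemma improves to
\begin{equation}\label{eq:time}
\ep\mapsto q_\ep\ \text{ is $C^k$ near $0$ with values in $C^l(I,H^s)$, for every $l$.}
\end{equation}
To see this, choose $\tau>0$ so small that $(x,v)\mapsto(x,\exp_x\tau v)$ is a local diffeomorphism at $(q(0),\dot q(0))$. The initial data of $q_\ep$ depend continuously on $\ep$, and their image $(q_\ep(0),q_\ep(\tau))$ is $C^k$. So the initial data are $C^k$, and \eqref{eq:time} follows from smooth dependence for the geodesic equation.

Finally, if finitely many fields $Z_i$ span each tangent space of a closed manifold, or are the coordinate fields of $\R^d$, then the system $(Z_i^k)_i$ is elliptic. Hence $f\in H^r$ belongs to $H^{r+k}$ as soon as all $Z_i^kf$ belong to $H^r$, and
\begin{equation}\label{eq:elliptic}
\|f\|_{r+k}\leq C\Big(\|f\|_r+\sum_i\|Z_i^kf\|_r\Big)\,.
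\end{equation}

\section{Geodesics on the diffeomorphism group}\label{sec:diff}

Put $\tilde E(f)=E(\pi\circ f)$ on a neighborhood of $\mc P$ in $X$, and let $H_\ph(h)=d^2\tilde E(\ph)(h,h)$. We estimate this form at smooth paths, where it can be computed, and then pass to all paths by approximation. For this it is essential that we do not restrict to geodesics and that the leading constant is locally uniform.

\begin{proposition}\label{prop:garding}
For each $\ph\in\mc P$ there are $\alpha,\lambda>0$ such that
\[
H_\ph(h)\geq\alpha\|h\|_X^2-\lambda\|h\|_Y^2
\]
for all $h\in T_\ph\mc P$ with $h(0)=0$.
\end{proposition}

\begin{proof}
Fix a neighborhood $\mc U$ of $\ph$ in $\mc P$ on which the energy is bounded and the operators $f\mapsto f\circ\psi(t)$, $\psi\in\mc U$, are uniformly bounded on $H^s$. Constants $C$ depend only on $\mc U$, while constants $C_\psi$ may depend on $\psi$.

\emph{Step 1: smooth paths.}
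Let $\psi\in\mc U$ be smooth, with $u=\dot\psi\circ\psi\inv$, and let $h\in T_\psi\mc P$ satisfy $h(0)=0$. By density we may take $h$ to be smooth. With $\psi_\tau=\pi\circ(\psi+\tau h)$ we have
\[
H_\psi(h)=\int_0^1\|\delta u\|_A^2+\langle Au,\delta^2u\rangle_{L^2}\ud t\,.
\]
Differentiating $u_\tau\circ\psi_\tau=\dot\psi_\tau$ twice gives
\[
\delta^2u\circ\psi=\p_t\big(D^2\pi(\psi)(h,h)\big)-2(D\delta u\circ\psi)h-D^2(u\circ\pi)(\psi)(h,h)\,.
\]
Together with \eqref{eq:deltau} this yields the pointwise bound
\[
|\delta^2u\circ\psi|\leq C_\psi|h|\big(|h|+|\dot h|+|Dh|+|D\dot h|\big)\,.
\]
Since $Au$ is a bounded function,
\begin{equation}\label{eq:lower}
\Big|\int_0^1\langle Au,\delta^2u\rangle_{L^2}\ud t\Big|\leq C_\psi\|h\|_X\|h\|_Y\,.
\end{equation}

Next we read \eqref{eq:deltau} as the equation $\dot h=ah+\delta u\circ\psi$, with $a=(Du\circ\psi)\Pi_\psi$. We have $\|a\|_{L^\infty}\leq C\|u\|_A$ and $\|a\|_s\leq C_\psi$. By \eqref{eq:product},
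\[
\|\dot h\|_s\leq C\|u\|_A\|h\|_s+C\|\delta u\|_A+C_\psi\|h\|_{s-1}\,.
\]
Recall that $h(0)=0$ and $\int\|u\|_A^2\ud t\leq C$. Gronwall's inequality bounds $\sup_t\|h\|_s$, and inserting this bound gives
\[
\|h\|_X\leq C\Big(\int_0^1\|\delta u\|_A^2\ud t\Big)^{1/2}+C_\psi\|h\|_Y\,.
\]
With \eqref{eq:lower} and Young's inequality we obtain
\begin{equation}\label{eq:smoothgarding}
H_\psi(h)\geq2\alpha\|h\|_X^2-C_\psi\|h\|_Y^2\,,
\end{equation}
where $\alpha>0$ depends only on $\mc U$.

\emph{Step 2: approximation.}
Let $h\in T_\ph\mc P$ with $h(0)=0$. Then $\Pi_\psi h$ belongs to $T_\psi\mc P$ and vanishes at $t=0$. As $\psi\to\ph$ in $X$, we have $\Pi_\psi\to\Pi_\ph$ and $d^2\tilde E(\psi)\to d^2\tilde E(\ph)$ in operator norm. We can therefore choose one smooth $\psi\in\mc U$ such that, for all such $h$,
\[
|H_\ph(h)-H_\psi(\Pi_\psi h)|\leq\tfrac\alpha2\|h\|_X^2
\quad\text{and}\quad
\|\Pi_\psi h\|_X^2\geq\tfrac34\|h\|_X^2\,.
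\]
As $\Pi_\psi$ is bounded on $Y$, the proposition follows from \eqref{eq:smoothgarding}.
\end{proof}

\begin{theorem}\label{thm:diff}
Let $k\in\mathbb N\cup\{\infty\}$ and let $\ph:I\to\mc D^s(N)$ be a geodesic whose endpoints are of class $H^{s+k}$. Then $\ph\in C^\infty(I,\mc D^{s+k}(N))$.
\end{theorem}

\begin{proof}
We may assume $k<\infty$. Take $\mc Q=\mc P$ and $\beta(\psi)=(\psi(0),\psi(1))$. The $\beta$-critical points are the geodesics. If $h$ vanishes at both endpoints, the curve $\pi\circ(\ph+\tau h)$ stays in a fibre of $\beta$. So the Hessian on the fibre is $H_\ph$, and Proposition~\ref{prop:garding} gives hypothesis (1) of Lemma~\ref{lem:bootstrap}.

If $N$ is closed, let $\rho_\ep$ be the flow of any smooth field $Z$ and set $\ph_\ep=\ph\circ\rho_\ep$. If $N=\R^d$, let $Z$ be constant and set $\ph_\ep=\rho_{-\ep}\circ\ph\circ\rho_\ep$, so that $\ph_\ep-\on{Id}=(\ph-\on{Id})\circ\rho_\ep$. These paths are geodesics, because the metric is right-invariant and, on $\R^d$, $B$ commutes with translations. The assumption on the endpoints makes $\beta(\ph_\ep)$ a $C^k$-curve.

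Thus \eqref{eq:time} holds. Taking $k$ derivatives at $\ep=0$ shows that $Z^k\ph$, or $Z^k(\ph-\on{Id})$ on $\R^d$, lies in $C^l(I,H^s)$ for every $l$. We conclude with \eqref{eq:elliptic}.
\end{proof}

\begin{corollary}
Any two elements of a connected component of $\on{Diff}(N)$ are joined by a smooth minimizing geodesic. In particular, the Riemannian exponential map sends the smooth vector fields onto the identity component of $\on{Diff}(N)$.
\end{corollary}

\begin{proof}
By \cite{BV} they are joined by a minimizing geodesic in $\mc D^s(N)$. It is smooth by Theorem~\ref{thm:diff}.
\end{proof}

\section{The Palais--Smale condition}\label{sec:ps}

In this section $N$ is closed. We write $|dE(\ph)|$ for the supremum of $dE(\ph).h$ over all $h\in T_\ph\mc P$ with $h(0)=h(1)=0$ and $\|h\|_X\leq1$. We abbreviate $L^2(I,H^r)$ to $L^2H^r$ and $C(I,H^r)$ to $CH^r$. It costs nothing to let the endpoints vary.

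\begin{theorem}\label{thm:ps}
Let $\ph_k\in\mc P$ have bounded energy and satisfy $|dE(\ph_k)|\to0$. Suppose that $\ph_k(0)$ and $\ph_k(1)$ converge in $\mc D^s(N)$. Then a subsequence of $\ph_k$ converges in $\mc P$.
\end{theorem}

\begin{proof}
After passing to a subsequence, $u_k=\dot\ph_k\circ\ph_k\inv$ converges weakly in $L^2H^s$ to some $u$. Let $\ph=\on{Fl}(u)\circ\lim_k\ph_k(0)\in\mc P$. By Lemma~\ref{lem:flow}, $\ph_k\to\ph$ uniformly, and composition with $\ph_k(t)^{\pm1}$ is uniformly bounded on $H^s$. In particular $\ph_k$ is bounded in $X$. It suffices to prove that $u_k\to u$ strongly in $L^2H^s$. Indeed, then $\ph_k\to\ph$ in $CH^s$ by Lemma~\ref{lem:flow}, and $u_k\circ\ph_k\to u\circ\ph$ in $L^2H^s$ by dominated convergence.

\emph{Step 1: $u_k\to u$ in $L^2H^\sigma$.}
Fix a smooth vector field $\xi$. For $\theta\in H^1_0(I)$ the variation $h=\theta\,\xi\circ\ph_k$ satisfies $\|h\|_X\leq C\|\dot\theta\|_{L^2}$. Formula \eqref{eq:first} gives
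\[
dE(\ph_k).h=\int_0^1\dot\theta a_k+\theta r_k\ud t\,,
\]
where $a_k=\langle u_k,\xi\rangle_A$ and $r_k=\langle u_k,\nabla_{u_k}\xi\rangle_A-b(\xi,u_k)$. Let $R_k(t)=\int_0^tr_k$. Then
\[
\Big|\int_0^1\dot\theta\,(a_k-R_k)\ud t\Big|\leq C|dE(\ph_k)|\,\|\dot\theta\|_{L^2}\,,
\]
so the difference between $a_k-R_k$ and its mean tends to $0$ in $L^2(I)$. By Lemma~\ref{lem:commutator}, $R_k$ is bounded in $W^{1,1}(I)$ and hence precompact in $L^2(I)$. Thus $a_k$ is precompact as well, and it converges strongly to its weak limit $\langle u,\xi\rangle_A$.

Choose an $A$-orthonormal basis of $\mathfrak X^s$ consisting of smooth fields, and let $Q_J$ be the projection onto the span of the first $J$ of them. We have shown that $Q_Ju_k\to Q_Ju$ in $L^2H^s$. Since $H^s\subset H^\sigma$ is compact, $\|\on{Id}-Q_J\|_{L(H^s,H^\sigma)}\to0$. This proves Step 1.

\emph{Step 2: a test variation.}
Let $e_k=\ph_k-\ph$. This sequence is bounded in $X$ and tends to $0$ uniformly. By Step 1, $\dot e_k=u_k\circ\ph_k-u\circ\ph$ tends to $0$ in $L^2(I,L^\infty)$. Taylor's formula for $\pi$ gives
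\[
e_k-\Pi_{\ph_k}e_k=S_k(e_k,e_k)\,,
\]
where the symmetric bilinear map $S_k$ is a fixed smooth function of $(\ph_k,\ph)$. Apply \eqref{eq:bilinear} to this expression and to its time derivative $\dot S_k(e_k,e_k)+2S_k(e_k,\dot e_k)$. We see that it tends to $0$ in $X$. Also $e_k(0),e_k(1)\to0$ in $H^s$. Therefore
\[
h_k=\Pi_{\ph_k}\big(e_k-(1-t)e_k(0)-te_k(1)\big)
\]
is an element of $T_{\ph_k}\mc P$ that vanishes at both endpoints, and $h_k-e_k\to0$ in $X$. By hypothesis $dE(\ph_k).h_k\to0$.

Put $\eta_k=h_k\circ\ph_k\inv$ and $\chi_k=\ph\circ\ph_k\inv$. The fields $\eta_k$ are bounded in $CH^s$ and tend to $0$ uniformly, hence in $CH^\sigma$ by interpolation. Moreover,
\begin{equation}\label{eq:test}
\begin{aligned}
\eta_k&=\on{Id}-\chi_k+o(1)&&\text{in }CH^s\,,\\
\dot h_k\circ\ph_k\inv&=u_k-u\circ\chi_k+o(1)&&\text{in }L^2H^s\,.
\end{aligned}
\end{equation}

\emph{Step 3: cancellation.}
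Given $\ep\in(0,1)$, choose a smooth time-dependent field $v$ with $\|u-v\|_{L^2H^s}\leq\ep$, and set $w_k=u_k-v$. Below, the constants in $O(\ep)$ do not depend on $v$, and $o(1)$ refers to $k\to\infty$ with $v$ fixed.

We have $u\circ\chi_k=v\circ\chi_k+O(\ep)$ in $L^2H^s$. Taylor's formula for $v\circ\pi$, with the quadratic remainder estimated by \eqref{eq:bilinear}, gives $v\circ\chi_k=v-Dv.\eta_k+o(1)$. So \eqref{eq:test} implies
\begin{equation}\label{eq:cancel1}
\Pi(\dot h_k\circ\ph_k\inv)=w_k+\nabla_{\eta_k}v+O(\ep)+o(1)\quad\text{in }L^2H^s\,.
\end{equation}
On the other hand,
\begin{equation}\label{eq:cancel2}
b(\eta_k,u_k)=\langle u_k,\nabla_{\eta_k}v\rangle_A+\langle Av,\nabla_{\eta_k}w_k\rangle_{L^2}+b(\eta_k,w_k)\,.
\end{equation}
The integral of the second term is $o(1)$, because $Av$ is smooth and $\eta_k\to0$ uniformly. By Lemma~\ref{lem:commutator} and Step 1, the integral of the third term is bounded by
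\[
C\|\eta_k\|_{CH^\sigma}+C\|w_k\|_{L^2H^\sigma}=O(\ep)+o(1)\,.
\]
Insert \eqref{eq:cancel1} and \eqref{eq:cancel2} into \eqref{eq:first}. The terms containing $\nabla_{\eta_k}v$ cancel, and we are left with
\[
dE(\ph_k).h_k=\int_0^1\langle u_k,u_k-u\rangle_A\ud t+O(\ep)+o(1)\,.
\]
As $\ep$ is arbitrary, the integral tends to $0$. Together with weak convergence this gives $\int\|u_k-u\|_A^2\ud t\to0$.
\end{proof}

The classical argument of Lusternik and Fet now applies.

\begin{corollary}
If the identity component of $\on{Diff}(N)$ is not contractible, then it contains a nonconstant smooth periodic geodesic.
\end{corollary}

\begin{proof}
The inclusion $\on{Diff}(N)\subset\mc D^s(N)$ is a homotopy equivalence, and both spaces have the homotopy type of a CW complex \cite{Pal1}. Hence $\pi_j(\mc D^s(N),\on{Id})\neq0$ for some $j\geq1$. Let $\Omega\subset\mc P$ be the manifold of loops based at $\on{Id}$. There is a map $S^{j-1}\to\Omega$ that is not homotopic to a constant map. Let $e$ be the infimum of $\max E$ over its homotopy class.

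The distance of a strong metric induces the manifold topology. Loops of small energy therefore lie in a convex chart around $\on{Id}$ and can be contracted simultaneously. Thus $e>0$.

The sublevel sets of $E$ in $\Omega$ are closed in $X$. Indeed, by Lemma~\ref{lem:flow}(2), the limit of a sequence in such a set is the flow of a weak limit of the velocities. So these sets are complete. By Theorem~\ref{thm:ps} and the minimax principle \cite{Pal2}, there is a geodesic $\ph\in\Omega$ of energy $e$. It is smooth by Theorem~\ref{thm:diff}.

By right-invariance and Noether's theorem, $\langle u(t),\ph(t)_*\xi\rangle_A$ is constant in $t$ for every smooth field $\xi$. Since $\ph(0)=\ph(1)=\on{Id}$, we obtain $u(0)=u(1)$. Hence $\ph$ is periodic.
\end{proof}

\section{Geodesics of outer metrics}\label{sec:outer}

Let $N=\R^d$, let $M$ be a closed manifold of dimension $m<d$, and put $s'=s-(d-m)/2$. The outer metric on $\on{Emb}(M,\R^d)$ is
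\[
G^{\mc O}_q(v,v)=\inf\big\{\|u\|_A^2:u\in C^\infty_c(\R^d,\R^d),\ u\circ q=v\big\}\,.
\]
The distance in $B_e(M,\R^d)$ between the classes of $q_0$ and $q_1$ is the infimum of the lengths of smooth paths from $q_0$ to $q_1\circ\on{Diff}(M)$. We use the following results from \cite[Sections~4 and~5]{B}.

\begin{lemma}\label{lem:trace}
For $q\in\on{Emb}(M,\R^d)$, the trace $f\mapsto f\circ q$ is bounded from $H^s(\R^d)$ to $H^{s'}(M)$. It has a bounded right inverse $\on{Ex}_q$ that maps $C^\infty(M)$ to $C^\infty_c(\R^d)$. The number $G^{\mc O}_q(v,v)$ is the minimum of $\|u\|_A^2$ over all $u\in\mathfrak X^s$ with $u\circ q=v$, and the minimizer depends continuously on $(q,v)\in T\on{Emb}(M,\R^d)$.
\end{lemma}

\subsection{The lifted problem}
Fix $q_0,q_1\in\on{Emb}(M,\R^d)$ and write $S=q_1(M)$. The parametrized and the unparametrized boundary value problem correspond to the sets
\begin{align*}
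\mc C_{\mathrm{par}}&=\{\ph\in\mc P:\ph(0)=\on{Id},\ \ph(1)\circ q_0=q_1\}\,,\\
\mc C_{\mathrm{unp}}&=\{\ph\in\mc P:\ph(0)=\on{Id},\ \ph(1)\circ q_0\in H^{s'}(M,S)\}\,.
\end{align*}
The map $\ph\mapsto(\ph(0),\ph(1)\circ q_0)$ is continuous and affine, and the extension operator shows that it is a submersion. Since $s'>m/2$, the space $H^{s'}(M,S)$ is a submanifold of $H^{s'}(M,\R^d)$. Hence both sets are submanifolds of $\mc P$.

\begin{proposition}\label{prop:outer}
Let $\ph$ be a critical point of $E$ on $\mc C_{\mathrm{par}}$ or on $\mc C_{\mathrm{unp}}$. Then $q(t)=\ph(t)\circ q_0$ is a smooth path in $\on{Emb}(M,\R^d)$. In the second case $q(1)\in q_1\circ\on{Diff}(M)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:bootstrap}. In the first case take $\mc Q=\mc P$ and $\beta(\psi)=(\psi(0),\psi(1)\circ q_0)$. The fibres are open subsets of affine subspaces. So the Hessian is $H_\ph$, and hypothesis (1) is Proposition~\ref{prop:garding}.

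In the second case take $\mc Q=\{\psi\in\mc P:\psi(1)\circ q_0\in H^{s'}(M,S)\}$ and $\beta(\psi)=\psi(0)$. Let $h$ be tangent to the fibre at $\ph$, and put $r=\ph(1)\circ q_0$ and $\kappa=h(1)\circ q_0$. Then $\kappa$ is tangent to $S$ along $r$. With $\pi_S$ the nearest point projection onto $S$, the curve
\[
\tau\mapsto\ph+\tau h+t\on{Ex}_{q_0}\big(\pi_S\circ(r+\tau\kappa)-r-\tau\kappa\big)
\]
lies in the fibre and has velocity $h$ at $\tau=0$. Therefore
\[
\on{Hess}(h,h)=H_\ph(h)+dE(\ph).\big(t\on{Ex}_{q_0}D^2\pi_S(r)(\kappa,\kappa)\big)\,.
\]
By \eqref{eq:bilinear} and Lemma~\ref{lem:trace}, the last term is bounded in absolute value by
\[
C\|\kappa\|_{s'}\|\kappa\|_{L^\infty}\leq C\|h\|_X\|h\|_Y\,.
\]
Hypothesis (1) follows from Proposition~\ref{prop:garding} and Young's inequality.

Now let $V$ be any smooth vector field on $M$, with flow $\gamma_\ep$. The field $Z=\on{Ex}_{q_0}(Dq_0.V)$ is smooth and compactly supported, and its flow satisfies $\rho_\ep\circ q_0=q_0\circ\gamma_\ep$. Right translation by $\rho_\ep$ thus preserves $E$ and $\mc Q$ and permutes the fibres of $\beta$. So the paths $\ph_\ep=\ph\circ\rho_\ep$ are $\beta$-critical, and in particular they are geodesics. Their boundary data are $(\rho_\ep,q_1\circ\gamma_\ep)$ in the first case and $\rho_\ep$ in the second. Both are smooth in $\ep$.

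Hence \eqref{eq:time} holds for $\ph_\ep$ with $k=\infty$. Taking traces, we find that
\[
\ep\mapsto\ph_\ep\circ q_0=q\circ\gamma_\ep
\]
is smooth near $0$ with values in $C^l(I,H^{s'}(M,\R^d))$. It follows that $V^kq\in C^l(I,H^{s'})$ for all $V$, $k$ and $l$. By \eqref{eq:elliptic}, $q$ is smooth on $I\times M$.

Each $q(t)$ is an embedding, because $\ph(t)$ is a $C^1$-diffeomorphism. In the second case $q_1\inv\circ q(1)$ is a smooth embedding of the closed manifold $M$ into itself, hence a diffeomorphism.
\end{proof}

\begin{theorem}
Any two points in a connected component of $\on{Emb}(M,\R^d)$, or of $B_e(M,\R^d)$, are joined by a smooth path of constant speed whose $G^{\mc O}$-length equals their distance.
\end{theorem}

\begin{proof}
Let $\mc C$ be $\mc C_{\mathrm{par}}$ or $\mc C_{\mathrm{unp}}$, as appropriate. Let $r$ be any smooth path of embeddings with the required boundary values. By Lemma~\ref{lem:trace} there is $u\in C(I,\mathfrak X^s)$ with $u\circ r=\dot r$ and $\|u\|_A^2=G^{\mc O}_r(\dot r,\dot r)$. Uniqueness for ODEs gives $\on{Fl}_t(u)\circ q_0=r(t)$, so $\on{Fl}(u)\in\mc C$. In particular $\mc C$ is not empty. Reparametrizing this path with nearly constant speed shows that
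\begin{equation}\label{eq:inf}
\inf_{\mc C}E\leq\tfrac12\on{Len}^{\mc O}(r)^2\,.
\end{equation}

By Lemma~\ref{lem:flow}(2), the set of velocity fields of paths in $\mc C$ is sequentially weakly closed in $L^2(I,\mathfrak X^s)$. So $E$ has a minimizer $\ph\in\mc C$. It is a geodesic and has constant speed $\ell=\sqrt{2E(\ph)}$. By Proposition~\ref{prop:outer}, $q=\ph\circ q_0$ is a smooth path with the required boundary values. Its speed is at most $\ell$ by Lemma~\ref{lem:trace}, while every competitor has length at least $\ell$ by \eqref{eq:inf}. Thus $q$ is minimizing and has constant speed $\ell$.
\end{proof}

\section{Geodesics of inner metrics}\label{sec:inner}

Let $n\geq2$ be an integer and let $\mc I^n\subset H^n(S^1,\R^d)$ be the open set of immersions. A Sobolev metric with constant coefficients is given by
\[
G^{\mc I}_c(h,h)=\sum_{j=0}^na_j\int_{S^1}|D_c^jh|^2\,|c'|\ud\theta\,,\qquad D_c=|c'|\inv\p_\theta\,,
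\]
where $a_0,a_n>0$ and $a_j\geq0$. We need three facts from \cite{B15}. First, $G^{\mc I}$ is a smooth strong metric on $\mc I^n$. Second, any two curves $c_0,c_1$ in a component of $\mc I^n$ are joined by a minimizing geodesic. Third, the infimum of $\on{dist}^{\mc I}(c_0,c_1\circ\psi)$ over $\psi\in\mc D^n(S^1)$ is attained.

In this section $X=H^1(I,H^n(S^1,\R^d))$, $Y=H^1(I,H^{n-1}(S^1,\R^d))$, and $E$ is the energy of $G^{\mc I}$ on the open set $\mc P=H^1(I,\mc I^n)\subset X$.

\begin{proposition}\label{prop:innergarding}
For each $c\in\mc P$ there are $\alpha,\lambda>0$ such that
\[
d^2E(c)(h,h)\geq\alpha\|h\|_X^2-\lambda\|h\|_Y^2
\]
for all $h\in X$ with $h(0)=0$.
\end{proposition}

\begin{proof}
As in Step 2 of Proposition~\ref{prop:garding}, it suffices to treat smooth paths $c$, provided that $\alpha$ depends only on an upper bound for $\|c\|_X$ and a positive lower bound for $|c'|$. Constants $C$ depend only on these bounds, while $C_c$ may depend on $c$.

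Write $E=\frac12\sum_ja_j\|F_j\|^2_{L^2(I\times S^1)}$ with $F_j=|c'|^{1/2}D_c^j\dot c$. For $j<n$, the quantity $F_j$ is a smooth function of the $\theta$-derivatives of $c$ and $\dot c$ of order at most $n-1$. Up to a function of the same kind,
\[
F_n=|c'|^{1/2-n}\big(\dot c^{(n)}-Kc^{(n)}\big)\,,\qquad Kw=\frac{\langle w,c'\rangle}{|c'|^2}\,\dot c'\,.
\]
In particular, every $F_j$ is affine in $(c^{(n)},\dot c^{(n)})$. So each term of its second variation $\delta^2F_j$ contains at most one factor $h^{(n)}$ or $\dot h^{(n)}$. The coefficients are bounded, since $c$ is smooth, and hence
\[
d^2E(c)(h,h)\geq a_n\|\delta F_n\|_{L^2}^2-C_c\|h\|_X\|h\|_Y\,.
\]
The same formula for $F_n$ gives
\[
\|\dot h^{(n)}-Kh^{(n)}\|_{L^2}\leq C\|\delta F_n\|_{L^2}+C_c\|h\|_Y\,.
\]
Since $n\geq2$, we have $\|K\|_{L^2(I,L^\infty)}\leq C$. Gronwall's inequality for $h^{(n)}$, which vanishes at $t=0$, yields $\|h\|_X\leq C\|\delta F_n\|_{L^2}+C_c\|h\|_Y$. Young's inequality completes the proof.
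\end{proof}

\begin{theorem}
Let $c_0,c_1\in\on{Imm}(S^1,\R^d)$.
\begin{enumerate}
\item Every geodesic in $\mc I^n$ from $c_0$ to $c_1$ is smooth.
\item If $c$ minimizes the energy among paths in $\mc I^n$ from $c_0$ to $c_1\circ\mc D^n(S^1)$, then $c$ is smooth and $c(1)\in c_1\circ\on{Diff}(S^1)$.
\end{enumerate}
Consequently, any two points in a connected component of $\on{Imm}(S^1,\R^d)$, or of its quotient by $\on{Diff}(S^1)$, are joined by a smooth minimizing geodesic.
\end{theorem}

\begin{proof}
For (1) take $\mc Q=\mc P$ and let $\beta$ be evaluation at both endpoints. Hypothesis (1) of Lemma~\ref{lem:bootstrap} is Proposition~\ref{prop:innergarding}.

For (2) write $c(1)=c_1\circ\psi$. The map $\tilde\psi\mapsto c_1\circ\tilde\psi$ is smooth. Its derivative $\kappa\mapsto(c_1'\circ\psi)\kappa$ has the bounded left inverse
\[
w\mapsto|c_1'\circ\psi|^{-2}\langle w,c_1'\circ\psi\rangle\,.
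\]
So it sends a neighborhood of $\psi$ onto a submanifold of $\mc I^n$. Let $\mc Q$ consist of the paths ending on this submanifold, and let $\beta$ be evaluation at $t=0$. A vector $h$ tangent to the fibre has $h(0)=0$ and $h(1)=(c_1'\circ\psi)\kappa$. It is the velocity of the curve
\[
\tau\mapsto c+\tau h+t\big(c_1\circ(\psi+\tau\kappa)-c(1)-\tau h(1)\big)\,,
\]
which lies in the fibre. Thus the Hessian differs from $d^2E(c)(h,h)$ by the term $dE(c).\big(t(c_1''\circ\psi)\kappa^2\big)$. By \eqref{eq:bilinear} this term is bounded by $C\|\kappa\|_n\|\kappa\|_{L^\infty}\leq C\|h\|_X\|h\|_Y$, and hypothesis (1) holds again.

In both cases consider the rotated paths $c(t,\theta+\ep)$. They are $\beta$-critical geodesics for small $\ep$, and their boundary data are smooth in $\ep$. By Lemma~\ref{lem:bootstrap} and \eqref{eq:time}, $\p_\theta^kc\in C^l(I,H^n)$ for all $k$ and $l$. So $c$ is smooth. In case (2) the map $c_1\circ\psi$ is then smooth, and since $c_1$ is an immersion, so is $\psi$. The last assertion follows from the existence results quoted at the beginning of the section.
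\end{proof}

\end{document}
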